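\documentclass[prb,aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Sharp Limits on Exchange and Superfluid Response of a para-H$_2$ Band \\ around the OCS Molecule inside $^4$He Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the permutation exchange and superfluid response of $M$ para-H$_2$ molecules in an annular band around OCS. For arbitrary interactions, any amount of helium and every temperature, the winding fluctuations and the probability of cyclic exchange cannot exceed those of a rigid regular $M$-gon whose radius is the inner radius of the band. Rigidity therefore maximizes the superfluid response. For a ring of radius $R$, the superfluid fraction is at most $1/2$ above $k_BT=M\hbar^2/2\pi mR^2$. For an isolated hard-core ring we prove matching lower bounds with explicit errors, which show that the limits are sharp and that a liquid ring nearly attains them at low temperature. We apply the results to the five- and six-membered bands and to the absence of the $Q$-branch from their infrared spectra.
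\end{abstract}

\maketitle

\section{INTRODUCTION}

A molecule in a cold helium droplet can be coated with a chosen number $M$ of para-hydrogen molecules, and its infrared spectrum then shows how the coat rotates. For OCS the most informative feature is the $Q$-branch, which requires angular momentum about the molecular axis. This branch is missing for $M=5$ and 6,\cite{donut} and it disappears for larger clusters on cooling to 0.15~K.\cite{grebenev00} Simulations have related such effects in hydrogen solvation shells to a superfluid response.\cite{kwon02,shells,review}

The single band is less well understood. Kwon and Whaley\cite{source} found by path-integral Monte Carlo that five molecules form a ring at the waist of OCS, and that surrounding helium stabilizes a ring of six. They left open at what temperatures these rings undergo cyclic exchange, and whether linear response measures their rigidity. The missing $Q$-branch is usually explained by a rigid pentagon or hexagon, whose angular momentum is restricted by Bose symmetry to multiples of $M$.\cite{donut} Later numerical work supports the rigidity of the five-membered ring\cite{paesani03} and a strong superfluid response of such bands.\cite{later} One-dimensional models with contact interactions have also been studied.\cite{farrelly,manninen} The closest analytic result is the theta-function formula for the superfluid fraction of a Luttinger liquid,\cite{luttinger} which rests on a low-energy effective theory. We know of no earlier proof that this formula bounds the response of a microscopic system, and of no error bound for the rigid-polygon model.

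Here we supply both. As in Ref.~\onlinecite{source}, the OCS axis is fixed and the H$_2$ molecules are spinless bosons of mass $m$, with cylindrical coordinates $(r_i,\phi_i,z_i)$. The Hamiltonian $H$ also contains any number $N$ of $^4$He atoms. All particles lie in a bounded container. The potential is real, bounded below and locally bounded outside possible hard cores, but is otherwise arbitrary. We set $\hbar=k_B=1$ and $\beta=1/T$.

We define a \emph{band} by a wall that keeps the hydrogen away from the axis:
\begin{equation}
b\equiv\sum_{i=1}^M\frac{1}{2mr_i^2}\;\le\; b_0\equiv\frac{M}{2mr_0^2}.
\label{band}
\end{equation}
We call $r_0$ the inner radius. A \emph{ring} is the special case in which the hydrogen moves on a circle of radius $R$. Then $b=b_0=MB$, with $B=1/2mR^2$.

The hydrogen paths have a total winding number $W$ about the axis and a projected area $\mathcal A$. These give the two standard estimators\cite{ceperley} of the parallel superfluid fraction,
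\begin{equation}
f=\frac{4m^2\langle\mathcal A^2\rangle}{\beta I_{\rm cl}},\qquad
f_W=\frac{2\pi^2\langle W^2\rangle}{\beta\langle b\rangle},\qquad
I_{\rm cl}=Mm\langle r^2\rangle .
\end{equation}
The first is the one used in Ref.~\onlinecite{source}, and the two coincide for a ring. If the molecules cannot pass each other, a path with winding $W$ permutes them cyclically by $W$ places. We therefore call $X={\rm Prob}(W\not\equiv0 \bmod M)$ the probability of cyclic exchange.

\section{OCS(H$_2$)$_M$ BANDS WITH AND WITHOUT $^4$He$_N$}

The reference case is the rigid regular $M$-gon. It has angular momenta $K=nM$ and energies $MBn^2$. With $a=\beta MB$, it is described by
\begin{equation}
\theta_a(s)=\sum_{n\in\mathbb Z}e^{-a(n-s)^2}
=\sqrt{\frac{\pi}{a}}\sum_{W\in\mathbb Z}e^{-\pi^2W^2/a}\cos2\pi Ws .
\label{theta}
\end{equation}
Let $v(a,s)=-\partial_a\ln\theta_a(s)$, the mean of $(n-s)^2$ in this discrete Gaussian, and put $v(a)=v(a,0)$. The superfluid fraction and exchange probability of the polygon are
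\begin{equation}
F(a)=1-2av(a)=\frac{2\pi^2}{a}\,v\!\left(\frac{\pi^2}{a}\right),\qquad
X_a=1-\frac1M\sum_{j=0}^{M-1}\frac{\theta_a(j/M)}{\theta_a(0)} .
\label{F}
\end{equation}
The two forms of $F$ follow from the two sums in Eq.~(\ref{theta}). They imply $F(a)+F(\pi^2/a)=1$, so $F(\pi)=1/2$.

The function $F$ is increasing. For $a\ge\pi$ we have $v\le v(\pi)=1/4\pi$ and ${\rm Var}(n^2)\ge v-v^2$, hence $(av)'=v-a\,{\rm Var}(n^2)<0$. The reflection formula covers $a\le\pi$.

We need two further properties. Jacobi's addition formula\cite{ww}
\[
\vartheta_3(x+y)\vartheta_3(x-y)\vartheta_3(0)^2=\vartheta_3(x)^2\vartheta_3(y)^2+\vartheta_1(x)^2\vartheta_1(y)^2
\]
gives
\begin{equation}
\theta_a(s+y)\,\theta_a(s-y)\,\theta_a(0)^2\ge\theta_a(s)^2\,\theta_a(y)^2 .
\label{jacobi}
\end{equation}
This is the one-dimensional case of an inequality of Regev and Stephens-Davidowitz,\cite{regev} who also noted the following consequence. Expanding to second order in $y$ gives $(\ln\theta_a)''(s)\ge(\ln\theta_a)''(0)$. The variance of $n$ is ${\rm Var}_s=1/2a+(\ln\theta_a)''(s)/4a^2$, so it is least at $s=0$. We thus obtain the first two inequalities in
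\begin{equation}
v(a)\le{\rm Var}_s\le v(a,s)\le v(a)+\tfrac12 .
\label{var}
\end{equation}
For the last one, use the product formula $\theta_a(s)\propto\prod_{j\ge1}(1+2t_j\cos2\pi s+t_j^2)$, where $t_j=e^{-y_j}$ and $y_j=(2j-1)\pi^2/a$. The $t_j$-derivative of the logarithm of the $j$th factor increases with $\cos2\pi s$, from $-2/(1-t_j)$ to $2/(1+t_j)$. Therefore
\[
v(a,s)-v(a)\le\frac2a\sum_{j\ge1}\frac{y_j}{\sinh y_j}
\le\frac{2}{\pi^2}\int_0^\infty\frac{y\,dy}{\sinh y}=\frac12 .
\]

Our main result is that no band surpasses the rigid polygon, however it interacts with the helium.

\medskip\noindent
\textbf{Result 1.} \emph{For any band, any $N$ and any temperature, put $a=\beta b_0$. Then for all real $\alpha$,}
\begin{equation}
\langle\cos2\pi\alpha W\rangle\ge\frac{\theta_a(\alpha)}{\theta_a(0)} .
\label{master}
\end{equation}
\emph{Moreover,}
\begin{equation}
f_W\le\frac{F(a)}{r_0^2\langle r^{-2}\rangle},\qquad
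X\le X_a,\qquad
{\rm Prob}(W)\le e^{-\pi^2W^2/a}\,{\rm Prob}(0).
\label{cor}
\end{equation}
\emph{The area estimator obeys}
\begin{equation}
\big|\sqrt f-\sqrt{f_W}\big|\le\gamma,\qquad
\cos\gamma=\big(\langle r^2\rangle\langle r^{-2}\rangle\big)^{-1/2}.
\label{area}
\end{equation}
\emph{In particular, a ring in contact with any amount of helium has $f\le F(\beta MB)$, and so $f\le1/2$ for $T\ge T_*=MB/\pi$.}

\medskip\noindent
\emph{Proof.} Thread the band with a flux that acts on the hydrogen alone, replacing $l_i=-i\partial/\partial\phi_i$ by $l_i-\alpha$:
\[
H(\alpha)=H-\alpha A+\alpha^2b,\qquad A=\sum_i\frac{l_i}{mr_i^2}.
\]
Let $Z(\alpha)={\rm Tr}\,e^{-\beta H(\alpha)}$. The Feynman--Kac--It\^o formula gives $Z(\alpha)/Z(0)=\langle\cos2\pi\alpha W\rangle$, so $Z$ is even and has period 1. The central step is to show that
\begin{equation}
Z(\alpha)=\int_{[0,1)}\theta_a(\alpha-s)\,\nu(ds)
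\label{mixture}
\end{equation}
for some \emph{positive} measure $\nu$.

We use Stahl's theorem, formerly the Bessis--Moussa--Villani conjecture.\cite{stahl} It states that for Hermitian matrices $G_0$ and $G_1$, the function $\alpha\mapsto{\rm Tr}\,e^{G_0+\alpha G_1}$ is the two-sided Laplace transform of a positive measure. The usual sign condition on $G_1$ is removed by adding a multiple of the identity.

By Eq.~(\ref{band}), the operator $\Gamma=b_0-b$ is nonnegative, and
\[
e^{a\alpha^2}Z(\alpha)={\rm Tr}\,e^{-\beta(H-\alpha A-\alpha^2\Gamma)} .
\]
The exponent is quadratic in $\alpha$, so we linearize it. Let $H_n$, $A_n$ and $\Gamma_n\ge0$ be the compressions of these operators to the first $n$ eigenvectors of $H$, and consider
\[
G_\omega(\alpha)=
\begin{pmatrix}
H_n-\alpha A_n&\alpha\sqrt{\omega\Gamma_n}\\
\alpha\sqrt{\omega\Gamma_n}&\omega
\end{pmatrix}.
\]
This matrix is affine in $\alpha$, so Stahl's theorem applies to ${\rm Tr}\,e^{-\beta G_\omega(\alpha)}$.

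For nonreal $z$, the upper left block of $(G_\omega-z)^{-1}$ is
\[
\Big[H_n-\alpha A_n-z-\frac{\omega}{\omega-z}\,\alpha^2\Gamma_n\Big]^{-1},
\]
and the other blocks tend to zero as $\omega\to\infty$. Thus $n$ eigenvalues of $G_\omega$ converge to those of $H_n-\alpha A_n-\alpha^2\Gamma_n$. The other $n$ are at least $\omega$, by interlacing. Hence the traces converge.

Next let $n\to\infty$. Since $b$ is bounded, $A$ is form-bounded by $H$ with relative bound zero. The eigenvectors of $H$ therefore span a form core for $H(\alpha)$. Each Rayleigh--Ritz eigenvalue decreases to its exact value, and the traces increase to $e^{a\alpha^2}Z(\alpha)<\infty$.

An everywhere finite pointwise limit of Laplace transforms of positive measures is again such a transform.\cite{curtiss} Applying this to both limits and completing the square, we find
\[
Z(\alpha)=\int_{\mathbb R}e^{-a(\alpha-s)^2}\mu(ds),\qquad\mu\ge0 .
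\]
Laplace transforms determine their measures, so the periodicity of $Z$ makes $\mu$ periodic. This proves Eq.~(\ref{mixture}).

Since $Z$ is even, Eq.~(\ref{jacobi}) and the inequality of arithmetic and geometric means now give
\[
Z(\alpha)=\int\frac{\theta_a(s+\alpha)+\theta_a(s-\alpha)}{2}\,\nu(ds)
\ge\frac{\theta_a(\alpha)}{\theta_a(0)}\int\theta_a(s)\,\nu(ds).
\]
The last integral is $Z(0)$, which proves Eq.~(\ref{master}).

At order $\alpha^2$, Eq.~(\ref{master}) reads $2\pi^2\langle W^2\rangle\le aF(a)$, the first bound in Eq.~(\ref{cor}). Averaging it over $\alpha=j/M$ gives the second. For the third, Eqs.~(\ref{theta}) and (\ref{mixture}) show that ${\rm Prob}(W)\,e^{\pi^2W^2/a}$ is proportional to a Fourier coefficient of $\nu$. Because $\nu\ge0$, this coefficient is largest at $W=0$.

Finally, for a real function $u(r)$ define
\[
S_u=\sum_i\int u(r_i)\,d\phi_i,\qquad
(u,u')=\frac{\beta M}{m}\Big\langle\frac{uu'}{r^2}\Big\rangle .
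\]
Replace $l_i$ by $l_i-t\,u(r_i)$ and expand the partition function to order $t^2$. This shows that $(u,u)-\langle S_u^2\rangle$ is $\beta^2$ times the Duhamel two-point function of the Hermitian current $\sum_iu(r_i)l_i/mr_i^2$, and is therefore nonnegative. So $(u,u')$ is the sum of $\langle S_uS_{u'}\rangle$ and another positive semidefinite form.

The ratio $\langle S_u^2\rangle/(u,u)$ equals $f_W$ for $u=1$ and $f$ for $u=r^2$. The angle between these two functions is $\gamma$. The Cauchy--Schwarz inequality for each of the two forms gives
\[
\cos\gamma\le\sqrt{ff_W}+\sqrt{(1-f)(1-f_W)} .
\]
Thus $|\arcsin\sqrt f-\arcsin\sqrt{f_W}|\le\gamma$, which implies Eq.~(\ref{area}). \hfill$\square$

\medskip
The same proof applies to bosons in a periodic channel of length $2\pi R$. The Luttinger-liquid formula\cite{luttinger} with the full Galilean stiffness is thus an upper bound at every size and temperature.

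For the response of the whole cluster, the inner radius can be replaced by a mean radius. Suppose that the potential and walls are axially symmetric, so that the total axial angular momentum $K$ of hydrogen and helium is conserved. Let $\langle\cdot\rangle_K$ be the thermal average at fixed $K$, and define $R_*\ge r_0$ by $R_*^{-2}=\sup_K\langle r^{-2}\rangle_K$.

\medskip\noindent
\textbf{Result 2.} \emph{With $a_*=\beta M/2mR_*^2$, the normal moment of inertia of the cluster satisfies}
\begin{equation}
I_n=\beta\langle K^2\rangle\ge MmR_*^2\,[1-F(a_*)] .
\label{In}
\end{equation}
\emph{Without helium, this gives $f\le1-[1-F(a_*)]R_*^2/\langle r^2\rangle$.}

\medskip\noindent
\emph{Proof.} Let $Z_K$ be the partition function at fixed $K$. The Bloch boost\cite{bloch} $U=\exp(i\sum_i\phi_i)$ preserves Bose symmetry and raises $K$ by $M$. It satisfies $U^{\mp1}HU^{\pm1}=H\pm A+b$. The Gibbs variational principle then gives
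\[
Z_{K\pm M}\ge Z_K\exp\big(\mp\beta\langle A\rangle_K-\beta\langle b\rangle_K\big),
\qquad\text{so}\qquad
Z_{K+M}Z_{K-M}\ge e^{-2a_*}Z_K^2 .
\]

Fix a residue $k$ and consider the probability distribution $p(n)\propto Z_{k+nM}$. Choose $s$ so that the normalized discrete Gaussian $g(n)\propto e^{-a_*(n-s)^2}$ has the same mean. This is possible because that mean is continuous in $s$ and rises by 1 when $s$ does.

By the last inequality $\ln(p/g)$ is convex, so the integers with $p<g$ form an interval. If the interval is empty, then $p=g$. Otherwise it is a finite interval $[n_1,n_2]$, because $p$ and $g$ have equal mass and mean. In that case every term of
\[
\sum_n(n-n_1)(n-n_2)\,[p(n)-g(n)]
\]
is nonnegative. In both cases ${\rm Var}_p\ge{\rm Var}_g\ge v(a_*)$, by Eq.~(\ref{var}).

Hence the mean of $K^2$ is at least $M^2v(a_*)$ in each residue class, which proves Eq.~(\ref{In}). Without helium, $f=1-I_n/I_{\rm cl}$. \hfill$\square$

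\medskip
We now ask how closely a flexible ring approaches these limits. We consider an \emph{isolated} ring,
\[
H=-B\sum_i\partial_{\phi_i}^2+V,
\]
with $V$ invariant under permutations and rotations. Helium can enter this model only through $V$, $m$ and $R$.

Suppose that the molecules have a hard core of angular size $\sigma\ge0$, leaving a free angle $\ell=2\pi-M\sigma>0$. Order them so that $\phi_1<\dots<\phi_M<\phi_1+2\pi$, and write
\[
\phi_j=\Phi+x_j+\frac{2\pi}{M}\Big(j-\frac{M+1}{2}\Big),\qquad\sum_jx_j=0 .
\]
The shape $x$ ranges over a simplex. Its vertices are the close-packed arcs, and its diameter $D$ is given by $D^2=\ell^2\lfloor M^2/4\rfloor/M$. The Hamiltonian separates as
\[
H=BK^2/M+h,\qquad h=-B\Delta_x+V,
\]
with Dirichlet conditions on the simplex. Let $\epsilon_0<\epsilon_1\le\dots$ be the eigenvalues of $h$, and put $Y=\sum_{n\ge1}e^{-\beta(\epsilon_n-\epsilon_0)}$.

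Write $V=V_0+V_1$ with $V_1$ bounded, and let $\delta=\langle V_1\rangle_0-\inf V_1$, the average being taken in the ground state for $V_0$. We allow two choices of $V_0$, each with its own frequencies $\omega_1,\dots,\omega_{M-1}$:
\begin{equation}
\omega_j=B\Big(\frac{2\pi}{\ell}\Big)^2\frac{M+1}{M}\,j(M-j)\quad\text{if }V_0=0,
\qquad
\omega_j=\frac{2\pi^2B}{D^2}\quad\text{if }V_0\text{ is convex in }x .
\label{omega}
\end{equation}
The second choice covers any soft repulsion that is convex in the angular separation.

\medskip\noindent
\textbf{Result 3.} \emph{Let $a=\beta MB$. Every isolated ring, with or without a hard core, satisfies}
\begin{equation}
F(a/M^2)\le f\le F(a).
\label{range}
\end{equation}
\emph{With a hard core,}
\begin{equation}
0\le F(a)-f\le aY,\qquad
0\le X_a-X\le Y,\qquad
{\rm Prob}(K\ne0)\le\theta_a(0)-1+Y,
\label{pin}
\end{equation}
\emph{where}
\begin{equation}
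Y\le e^{\beta\delta}\Big[\prod_{j=1}^{M-1}\big(1-e^{-\beta\omega_j}\big)^{-1}-1\Big].
\label{Y}
\end{equation}
\emph{If also $\omega_1-\delta\ge(M-1/M)B$, the lowest level with $K\neq0$ lies exactly $MB$ above the ground state, as it does for the rigid polygon.}

\medskip\noindent
\emph{Proof.} The upper bounds on $f$ and $X$ are Result 1. On an isolated ring the boost $U$ commutes with $H-BK^2/M$. Hence $z_k=Z_Ke^{\beta BK^2/M}$ depends only on $k=K\bmod M$, and
\begin{equation}
Z(\alpha)=\sum_{k=0}^{M-1}z_k\,\theta_a(\alpha-k/M).
\label{sectors}
\end{equation}
By Eq.~(\ref{theta}), ${\rm Prob}(W)$ is then $e^{-\pi^2W^2/a}$ times a function of $W\bmod M$, which must be nonnegative. Applying Eq.~(\ref{var}) to each residue class gives $\langle W^2\rangle\ge M^2v(\pi^2M^2/a)$. This is the lower bound in Eq.~(\ref{range}).

With a hard core, relabeling the molecules cyclically sends $\Phi$ to $\Phi+2\pi/M$ and shifts the indices of $x$. A state $e^{iK\Phi}\chi(x)$ is therefore bosonic exactly when $\chi$ acquires the phase $e^{-2\pi iK/M}$ under that shift. The ground state of $h$ is positive, so it belongs to $k=0$. It follows that $\sum_{k\ne0}z_k\le Yz_0$.

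The weight of class $k$ is $p_k=z_k\theta_a(k/M)/Z(0)$. Since $\theta_a(k/M)\le\theta_a(0)$, we have $1-p_0\le Y$. From $f=1-2a\langle K^2\rangle/M^2$ and Eq.~(\ref{var}),
\[
F(a)-f=2a\sum_kp_k\,[v(a,k/M)-v(a)]\le aY .
\]
Averaging Eq.~(\ref{sectors}) over $\alpha=j/M$ and using $Z(0)\ge z_0\theta_a(0)$ gives $1-X\le(1+Y)(1-X_a)$. Within the class $k=0$, the probability that $K\ne0$ is $1-1/\theta_a(0)$. These three statements prove Eq.~(\ref{pin}).

To prove Eq.~(\ref{Y}), first take $V_1=0$. We show that the excitation energies of $h$ lie, level by level, above the oscillator energies $\sum_jm_j\omega_j$ with integers $m_j\ge0$.

For $V_0=0$, the simplex is that of impenetrable points scaled by $\ell/2\pi$. Its eigenfunctions are Girardeau's determinants,\cite{girardeau} labeled by integers $n_1>\dots>n_M$ up to a common shift. With $n_j-n_{j+1}=1+m_j$, the eigenvalues in units of $B(2\pi/\ell)^2$ are
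\[
\frac1M\sum_{i<j}(n_i-n_j)^2=\sum_{i,j=1}^{M-1}C_{ij}(1+m_i)(1+m_j),\qquad
C_{ij}=\frac{\min(i,j)\,[M-\max(i,j)]}{M}.
\]
All $C_{ij}$ are positive, and $\sum_iC_{ij}=j(M-j)/2$. In these units the excitation energy is therefore at least $\sum_jm_j\,[j(M-j)+C_{jj}]$, as required.

For convex $V_0$, Theorem 1.5 of Andrews and Clutterbuck\cite{ac} shows that the ground state $\chi_0$ obeys ${\rm Hess}(-\ln\chi_0^2)\ge2\pi^2/D^2$. Caffarelli's theorem then gives a contraction that maps the isotropic Gaussian of variance $D^2/2\pi^2$ onto $\chi_0^2\,dx$. By Milman's contraction principle,\cite{milman} each eigenvalue of the form $B\int|\nabla g|^2\chi_0^2\,dx$ is at least the corresponding Gaussian eigenvalue. The former are the excitation energies of $h$, and the latter are $(2\pi^2B/D^2)\sum_jm_j$. The argument applies first to smooth convex potentials on smooth, uniformly convex subdomains. It passes to the simplex by convergence of the Dirichlet eigenvalues.

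Adding $V_1$ raises every eigenvalue by at least $\inf V_1$ and raises the lowest by at most $\langle V_1\rangle_0$. Each excitation energy therefore falls by at most $\delta$. This proves Eq.~(\ref{Y}) and gives $\epsilon_1-\epsilon_0\ge\omega_1-\delta$.

Finally, the lowest level with $K=nM$ lies $MBn^2$ above the ground state. Every level with $K\not\equiv0\bmod M$ lies at least $B/M+\omega_1-\delta$ above it. The last claim follows. \hfill$\square$

\medskip
For hard rods $Y\to0$ as $\ell\to0$, at any fixed temperature. The functions $F$ and $X_a$ in Results 1 and 2 therefore cannot be lowered. The lower limit in Eq.~(\ref{range}) is the response of a rigid cluster with no rotational symmetry, for which every $K$ is allowed.

\section{SPECTROSCOPIC IMPLICATIONS}

To describe the spectrum we use the symmetric-top approximation. We add $B_\perp[J(J+1)-K^2]$, with $J\ge|K|$, to the energy of a helium-free cluster. We neglect Coriolis coupling and any change of the solvent state on vibrational excitation. A level $(J,K)$ then contributes a fraction $K^2/J(J+1)$ of its intensity to the $Q$-branch, and nothing if $K=0$.

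The sum
\[
\zeta_K=\sum_{J\ge|K|}(2J+1)\,e^{-\beta B_\perp[J(J+1)-K^2]}
\]
is the partition function of a charge on a sphere around a monopole. The diamagnetic inequality\cite{hsu} gives $\zeta_K\le\zeta_0$. The fraction $Q$ of the total intensity that lies in the $Q$-branch thus satisfies
\begin{equation}
Q\le\frac{\sum_{K\ne0}Z_K\zeta_K}{\sum_KZ_K\zeta_K}
\le{\rm Prob}(K\ne0)\le\langle K^2\rangle=TI_{\rm cl}(1-f).
\label{Q}
\end{equation}

For illustration we take $R=3.2$~\AA, so that $B=1.175$~K. We use a hard core of diameter 2.9~\AA, giving $\sigma=0.9405$. For $V_1$ we take the pair attraction
\[
w=-34\,{\rm K}\times\min\{1,(3.7\,\text{\AA}/\rho)^6\},\qquad\rho=2R\sin(\phi/2),
\]
and we set $V_0=0$. These parameters are typical of H$_2$ but are not a fitted potential.

For $M=6$, Eq.~(\ref{omega}) gives $\omega_1>660$~K, while the fifteen pairs give $\delta\le510$~K. For $M=5$ we have $\omega_1>89$~K, and $\delta$ needs more care. The function $w(\phi)$ is constant up to $\phi=1.233$ and concave over the rest of the allowed range. Its tangent at $\phi=1.52$ equals $-33.6$~K at $\phi=\sigma$, and so lies above $w$ throughout. The five nearest-neighbor angles sum to $2\pi$, and the tangent equals $-21.7$~K at $2\pi/5$. These pairs therefore contribute at most $5(34-21.7)$~K to $\delta$. By concavity, the five second-neighbor pairs contribute at most $5[w(4\pi/5)-w(2\sigma)]<14.3$~K. Hence $\delta<76$~K and $\omega_1-\delta>13$~K.

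For both model rings, Result 3 then determines $f$ to within $0.01$ at all $T\le2$~K. It also gives the values in Table~\ref{tab}, which are evaluations of the closed formulas above.

\begin{table}[h]
\caption{Results for $R=3.2$~\AA. The first two rows hold for every ring of this radius, with any amount of helium. The last three refer to the isolated model rings.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $M=5$ & $M=6$\\ \hline
$T_*$, above which $f\le1/2$ & 1.87 K & 2.24 K\\
Temperature above which $X<0.01$ & 3.2 K & 3.8 K\\
Lowest excitation with $K\ne0$ & 5.88 K & 7.05 K\\
$X$ at 0.3125 K & 0.59 & 0.63\\
Upper bound on $Q$ at 0.38 K & $4\times10^{-7}$ & $2\times10^{-8}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results answer the two questions of Ref.~\onlinecite{source} for the isolated ring. First, cyclic exchange sets in on the scale $T_*$, well above droplet temperatures. At 0.3125~K, the temperature used in that work, exchanged paths carry about 60\% of the equilibrium weight. Helium can reduce this weight. At fixed $M$ and radius it can never raise the weight above $X_a$.

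Second, linear response controls the $Q$-branch through Eq.~(\ref{Q}), but it does not measure rigidity. At 0.38~K a rigid pentagon has $f>0.9999$, whereas a rigid asymmetric cluster of the same five molecules has $f<10^{-5}$. Five impenetrable points ($\sigma=0$, $V=0$) form a liquid ring. Yet Result 3 puts their superfluid fraction within $2\times10^{-5}$ of the pentagon's and gives $Q<2\times10^{-6}$. A missing $Q$-branch therefore does not show that the ring is rigid.

Results 1 and 2 hold in three dimensions with all helium degrees of freedom retained. The lower bounds of Result 3 are proved only for the isolated one-dimensional ring. Extending them to the full cluster will require control of the drag exerted by the helium and of transverse distortions, such as a puckering of the six-membered band. Our bounds also take the number of molecules in the band as given. Deciding which arrangement the helium stabilizes remains a task for simulations with accurate potentials.

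\begin{thebibliography}{99}

\bibitem{donut} S. Grebenev, E. Lugovoi, B. G. Sartakov, J. P. Toennies, and A. F. Vilesov, Faraday Discuss. \textbf{118}, 19 (2001); S. Grebenev, B. G. Sartakov, J. P. Toennies, and A. F. Vilesov, Phys. Rev. Lett. \textbf{89}, 225301 (2002).

\bibitem{grebenev00} S. Grebenev, B. Sartakov, J. P. Toennies, and A. F. Vilesov, Science \textbf{289}, 1532 (2000); EPL \textbf{83}, 66008 (2008).

\bibitem{kwon02} Y. Kwon and K. B. Whaley, Phys. Rev. Lett. \textbf{89}, 273401 (2002).

\bibitem{shells} F. Paesani, R. E. Zillich, Y. Kwon, and K. B. Whaley, J. Chem. Phys. \textbf{122}, 181106 (2005); H. Li, R. J. Le Roy, P.-N. Roy, and A. R. W. McKellar, Phys. Rev. Lett. \textbf{105}, 133401 (2010).

\bibitem{review} T. Zeng and P.-N. Roy, Rep. Prog. Phys. \textbf{77}, 046601 (2014).

\bibitem{source} Y. Kwon and K. B. Whaley, \emph{Nanoscale Quantum Solvation of para-H$_2$ around the Linear OCS Molecule inside $^4$He Droplets}, arXiv:cond-mat/0312335.

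\bibitem{paesani03} F. Paesani, R. E. Zillich, and K. B. Whaley, arXiv:physics/0309074.

\bibitem{later} As we recall it, subsequent path-integral work by Kwon and Whaley (about 2005) reported that these solid-like bands have a nearly complete parallel superfluid response at low temperature. We have not been able to check the reference, and nothing here depends on it.

\bibitem{farrelly} D. Farrelly, M. I\~narrea, V. Lanchares, and J. P. Salas, J. Chem. Phys. \textbf{144}, 204301 (2016).

\bibitem{manninen} M. Manninen, S. Viefers, and S. M. Reimann, arXiv:1210.0775. This work notes that the $K=1$ and $K=M$ levels of impenetrable point bosons both lie at $MB$.

\bibitem{luttinger} N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B \textbf{61}, 11282 (2000); A. Del Maestro and I. Affleck, Phys. Rev. B \textbf{82}, 060515 (2010); T. Eggel, M. A. Cazalilla, and M. Oshikawa, Phys. Rev. Lett. \textbf{107}, 275302 (2011).

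\bibitem{ceperley} D. M. Ceperley, Rev. Mod. Phys. \textbf{67}, 279 (1995).

\bibitem{ww} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chap. XXI.

\bibitem{regev} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).

\bibitem{stahl} H. R. Stahl, Acta Math. \textbf{211}, 255 (2013); D. Bessis, P. Moussa, and M. Villani, J. Math. Phys. \textbf{16}, 2318 (1975).

\bibitem{curtiss} J. H. Curtiss, Ann. Math. Stat. \textbf{13}, 430 (1942).

\bibitem{bloch} F. Bloch, Phys. Rev. A \textbf{7}, 2187 (1973).

\bibitem{girardeau} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).

\bibitem{ac} B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. \textbf{24}, 899 (2011).

\bibitem{milman} L. A. Caffarelli, Commun. Math. Phys. \textbf{214}, 547 (2000); E. Milman, J. Spectr. Theory \textbf{8}, 669 (2018).

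\bibitem{hsu} H. Hess, R. Schrader, and D. A. Uhlenbrock, J. Differential Geom. \textbf{15}, 27 (1980).

\end{thebibliography}

\end{document}
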